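\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\bx}{\mathbf{x}}

\title{Local form of the T-duality diagram at finite flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The T-duality diagram of the weakly curved background was constructed to first order in the Kalb-Ramond field strength. Its dual theories depend on a line integral $V$ of the derivatives of the dual coordinates. Here we treat the classical string without expanding in the flux, and show that this line integral can be eliminated. The result covers every theory of that diagram, as well as curved analytic backgrounds whose metric and flux are invariant along spacelike dualized directions. If the flux restricted to the dualized directions has rank $r$, then on generic solutions $V$ is a rational function of the derivatives of the dual coordinates of order at most $r+2$, taken at the same world-sheet point. Hence all the dual theories, including those with $R$ flux, have closed local equations of motion. Their Poisson brackets can be made local by a local redefinition of the dual coordinates if and only if $r=0$. For the three-torus we give $V$ explicitly.
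\end{abstract}

\section{Introduction}

T-duality relates string theories whose target spaces may differ in both geometry and topology \cite{GPR}. When the background fields are independent of some coordinates, the Buscher procedure \cite{B,RV} turns one local sigma model into another. For a three-torus with $H$ flux this can be done in two directions. It leads first to a twisted torus and then to a background with $Q$ flux. The result of dualizing the third direction is called the $R$-flux background \cite{STW}. The usual gauging cannot produce it, because it is obstructed when the flux has three legs along the dualized directions \cite{Hull,BHM,P}.

Davidovi\'c and Sazdovi\'c \cite{DS} generalized the Buscher procedure by replacing the argument of the background fields with a line integral of the gauge fields. Davidovi\'c, Nikoli\'c and Sazdovi\'c \cite{DNS} applied this to an arbitrary set of coordinates $x^a$ of the weakly curved background, which has a constant metric and a constant infinitesimal field strength $B_{\mu\nu\rho}$. They obtained a diagram of dual theories, with transformation laws forming an Abelian group. In each dual theory the background fields depend on a variable $V^a$, which stands for the eliminated coordinate $x^a$ and is a line integral of derivatives of the new coordinates. For this reason the dual theories were classified as non-local.

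Later work kept this picture. The complete T-dual was computed to second order in the flux in \cite{DS2}, where $V$ acquires iterated integrals. Other orders of dualization were studied in \cite{NO}, and the current algebra of the non-local first order theory in \cite{I}. In the doubled formalism the $R$-flux Lagrangian retains a dependence on the eliminated coordinates \cite{HR}. Dall'Agata and Prezas \cite[Sect.~3.2.4]{DP} expected that solving for these coordinates in terms of the dual ones would give a non-local expression.

In this paper we solve for them and find a local expression. Let $x^a$, $a=1,\dots,d$, be the dualized coordinates, $x^i$ the remaining ones, and $Y=(x^i,y_a)$ the coordinates of the dual theory. Let $r$ be the rank of the restricted flux $B_{abc}$, that is, $d$ minus the dimension of its kernel. In a suitable gauge only $r$ combinations $V$ of the $x^a$ enter the transformation laws undifferentiated. Under the assumptions of Sect.~2 we will prove the following statements, which are exact in the flux.
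\begin{enumerate}
\item The argument is a local function of the dual coordinates,
\begin{equation}\label{main}
V={\cal R}\big(x^i;\partial Y,\partial^2Y,\dots,\partial^{\,r+2}Y\big),
\end{equation}
where ${\cal R}$ is rational in the derivatives. The formula holds wherever its denominator is nonzero, which is an open and dense condition on the initial data.
\item Consequently, $Y$ obeys a closed system of differential equations. Where that denominator is nonzero, the system is locally equivalent to the initial equations of motion.
\item The Poisson brackets of the $y_a$ can be made local by a local redefinition, with any finite number of derivatives, if and only if $r=0$.
\end{enumerate}
The first statement is the main result. The dependence on $V$ from which it follows starts at second order in the flux, so it is invisible in the approximation of \cite{DNS}.

Recovering hidden variables from the derivatives of observed ones is the observability problem of control theory. We take from there the use of rank conditions and differential fields \cite{HK,DF}. What has to be proved for the string is that the rank condition holds for every flux, and that the resulting algebraic equations have only one solution.

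Sects.~2 and 3 describe the backgrounds and the transformation laws. The three statements are proved in Sects.~4, 5 and 6. In Sect.~7 we work out the three-torus and compare with earlier results. The analysis is classical and is done in the conformal gauge. As in \cite{DNS}, the Virasoro constraints are not imposed.

\section{Closed string in a background with finite flux}

We use the conventions of \cite{DNS}. With $\partial_\pm=\partial_\tau\pm\partial_\sigma$, the action is
\begin{equation}\label{action}
S[x]=\kappa\int d^2\xi\;\partial_+x^\mu\,\Pi_{+\mu\nu}(x)\,\partial_-x^\nu,
\qquad \Pi_{\pm\mu\nu}=B_{\mu\nu}\pm\tfrac12G_{\mu\nu}.
\end{equation}
Its equations of motion are
\begin{equation}\label{eom}
\partial_+\partial_-x^\mu=F^\mu(\partial_+x,\partial_-x),\qquad
G_{\mu\nu}F^\nu(u,v)=(B_{\mu\nu\rho}-\Gamma_{\mu\nu\rho})\,u^\nu v^\rho,
\end{equation}
where $B_{\mu\nu\rho}=\partial_\mu B_{\nu\rho}+\partial_\nu B_{\rho\mu}+\partial_\rho B_{\mu\nu}$ and $\Gamma_{\mu\nu\rho}=\frac12(\partial_\nu G_{\mu\rho}+\partial_\rho G_{\mu\nu}-\partial_\mu G_{\nu\rho})$.

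\subsection{The background}

We write $z=(x^i)$ and $\bx=(x^a)$. We assume that $G_{\mu\nu}$ and $B_{\mu\nu\rho}$ are independent of $\bx$ and real analytic in $z$, with $z$ ranging over a ball. The Kalb-Ramond field itself may depend on all coordinates.

Since the field strength is closed, $B_{abc}$ is constant. The rest of the field strength is a sum of terms $\omega_{ab}\wedge dx^a\wedge dx^b$, $\omega_a\wedge dx^a$ and $\omega$, whose coefficients are closed forms of positive degree on the ball. These forms are exact, so there is a gauge in which
\begin{equation}\label{gauge}
B_{\mu\nu}=\hat B_{\mu\nu}(z)+\tfrac13\,\delta^a_\mu\delta^b_\nu\,B_{abc}\,x^c .
\end{equation}

Let $g=(G_{ab})$ be the metric in the dualized directions. We assume that
\begin{equation}\label{sig}
\text{either $g$ is definite,}\qquad\text{or $g$ is Lorentzian and $G_{ai}=0$.}
\end{equation}

The weakly curved background,
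\begin{equation}\label{wcb}
G_{\mu\nu}={\rm const},\qquad B_{\mu\nu}=b_{\mu\nu}+\tfrac13B_{\mu\nu\rho}x^\rho,
\end{equation}
belongs to this class for every set of directions with invertible $g$. Indeed, for a constant metric one achieves $G_{ai}=0$ by shifting $\bx$ linearly in $z$. The gauge (\ref{gauge}) is then given by
\begin{equation}\label{bhat}
\hat B_{ab}=b_{ab}+B_{abi}x^i,\quad
\hat B_{ai}=b_{ai}+\tfrac12B_{aij}x^j,\quad
\hat B_{ij}=b_{ij}+\tfrac13B_{ijk}x^k .
\end{equation}
At finite flux (\ref{wcb}) defines a classical sigma model, but it does not solve the space-time field equations. Our class also contains backgrounds which solve them at leading order in $\alpha'$ with finite flux. An example is the NS5-brane smeared over three transverse directions.

\subsection{The rank of the flux}

To a vector $\lambda\in\mathbb R^d$ we assign the antisymmetric matrix
\begin{equation}\label{omega}
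(\Omega_\lambda)_{ab}=-B_{abc}\lambda^c,\qquad\text{so that}\qquad
(\Omega_uv)_a=B_{abc}u^bv^c=-(\Omega_vu)_a .
\end{equation}
The kernel of the flux consists of the vectors with $\Omega_\lambda=0$, and its codimension is the rank $r$. After a linear change of the $x^a$, the kernel is spanned by the last $d-r$ directions. Let $P$ be the $r\times d$ matrix which selects the first $r$ components, and define
\begin{equation}
V=P\bx .
\end{equation}
We regard $r$-component vectors as $d$-component vectors by appending zeros. Then $\Omega_\bx=\Omega_V$, and $\lambda\mapsto\Omega_\lambda$ is injective on $\mathbb R^r$.

\section{T-dualization along a chosen set of coordinates, ${\cal T}^a:x^\mu\to(x^i,y_a)$}

In this section we write the transformation laws at finite flux and relate them to those of \cite{DNS}. This step is elementary, since the dual coordinates are the potentials of the Noether currents. First order relations of this kind also appear as the self-duality constraints of the doubled formalism \cite{HR,DP}.

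\subsection{The transformation law}

The dual coordinates are defined by
\begin{equation}\label{law}
\partial_\pm y_a=K_{\pm a\mu}\,\partial_\pm x^\mu,\qquad
K_{\pm a\mu}=\pm G_{a\mu}-2\hat B_{a\mu}-\delta_\mu^b\,B_{abc}x^c .
\end{equation}
Because $G_{\mu\nu}$ and $\hat B_{\mu\nu}$ are independent of $\bx$, differentiation gives the identity
\begin{equation}\label{cons}
\partial_-(K_{+a\mu}\partial_+x^\mu)-\partial_+(K_{-a\mu}\partial_-x^\mu)
=2G_{a\mu}\big(\partial_+\partial_-x^\mu-F^\mu\big).
\end{equation}
So on every solution of (\ref{eom}) the law (\ref{law}) is integrable. It defines $y_a$, up to a constant, on the universal cover of the world-sheet.

We denote the blocks $(K_{\pm ab})$ and $(K_{\pm ai})$ by $K_\pm$ and $L_\pm$. The matrices $L_\pm$ depend only on $z$, while
\begin{equation}\label{K}
K_\pm=N\pm g,\qquad N=-2(\hat B_{ab})+\Omega_V,\qquad K_-=-K_+^T .
\end{equation}
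If $g$ is definite, $K_\pm$ is invertible everywhere. If $g$ is Lorentzian, we assume, as in \cite{DNS}, that $\det K_+$ is not identically zero, and we work where it is nonzero. From (\ref{K}),
\begin{equation}\label{Kdiff}
K_+^{-1}-K_-^{-1}=2K_+^{-1}\,g\,(K_+^{-1})^T .
\end{equation}
The inverse law is
\begin{equation}\label{inv}
\partial_\pm\bx=K_\pm^{-1}(z,V)\,\big(\partial_\pm y-L_\pm\partial_\pm z\big).
\end{equation}

\subsection{The diagram}

For the background (\ref{wcb}), the transformation law of \cite{DNS}, with its $\beta^\pm$ terms written out, is
\begin{equation}
\partial_\pm\bar y_a=(\pm G_{a\mu}-2b_{a\mu}-B_{a\mu\rho}x^\rho)\,\partial_\pm x^\mu .
\end{equation}
Comparing with (\ref{law}) and (\ref{bhat}), we find
\begin{equation}\label{shift}
y_a=\bar y_a-B_{abi}\,x^bx^i .
\end{equation}
The shift comes from the change of gauge of the Kalb-Ramond field. It is absent for $d=1$ and for the complete T-dualization.

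Along any path, (\ref{inv}) is an ordinary differential equation for $\bx$. Thus $Y=(z,y)$ and the value of $\bx$ at one point determine the initial solution. At zeroth order in the flux, the solution of this equation is the line integral of \cite{DNS}.

For a background invariant along $n$ coordinates we obtain in this way $2^n$ descriptions of the same solutions, one for each subset of these coordinates. One passes from any description to any other by applying (\ref{inv}) and then (\ref{law}). The diagram therefore commutes at finite flux, and the T-dualizations compose as symmetric differences of subsets.

\section{Inverse T-dualization as a local map, ${\cal T}_a:(x^i,y_a)\to x^\mu$}

We now show that no integration is needed to find $V$, and so prove (\ref{main}). We take $r>0$, since otherwise there is nothing to prove.

\subsection{Independent variables}

The equations of motion remove all mixed derivatives of $x$. What remains at a point is $x$ together with
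\begin{equation}
u_k=\partial_+^kx,\qquad v_k=\partial_-^kx,\qquad k\ge1 .
\end{equation}
These variables can be prescribed freely up to any finite order. Indeed, an invertible triangular substitution relates them to the Cauchy data $x,\dot x$ and their $\sigma$-derivatives.

Let $\mathbb M$ be the field of quotients of real analytic functions of $z$. For the background (\ref{wcb}) one may take rational functions instead. Let $\mathbb F$ be the field of rational functions of $V,u_k,v_k$ over $\mathbb M$. The operators $\partial_\pm$ act on $\mathbb F$ as commuting derivations. Note that
\begin{equation}\label{mixed}
\partial_+v_k=\partial_-^{k-1}F(u_1,v_1)\quad\text{contains only}\quad z,u_1,v_1,\dots,v_k,
\end{equation}
and similarly for $\partial_-u_k$. Both $\partial_\pm$ and the partial derivatives extend uniquely to the algebraic closure $\overline{\mathbb F}$.

We will twice use the following \emph{order rule}. \emph{Let $w=(w_1,\dots,w_s)$ be elements of $\overline{\mathbb F}$ such that all $\partial_\pm w_j$ are rational functions of $V,u_1,v_1,w$ over $\mathbb M$. Then $w$ does not depend on any $u_k$ or $v_k$.}

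To see this, suppose that $k\ge1$ is the largest index with $\partial w/\partial u_k\ne0$. By (\ref{mixed}), the derivative of $\partial_+w$ with respect to $u_{k+1}$ equals $\partial w/\partial u_k$. But $\partial_+w$ is a function of $z,V,u_1,v_1,w$, and none of these depends on $u_{k+1}$. This is a contradiction. The variables $v_k$ are treated in the same way, using $\partial_-$.

On the dual side we set
\begin{equation}
Y_{lm}=\partial_+^l\partial_-^mY,\qquad p_k=Y_{k0},\qquad q_k=Y_{0k}.
\end{equation}
By (\ref{law}), $p_k$ is an invertible linear function of $u_k$ plus terms containing only $z,V,u_1,\dots,u_{k-1}$. The same holds for $q_k$ and $v_k$. Hence $V,p_k,q_k$ form a second set of independent generators of $\mathbb F$. By (\ref{mixed}), a mixed derivative $Y_{lm}$, with $l,m\geq1$, contains only $z,V,p_1,\dots,p_l,q_1,\dots,q_m$. In particular,
\begin{equation}\label{Phi}
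\partial_+\partial_-Y=\Phi(z,V,\partial_+Y,\partial_-Y),
\end{equation}
where $\Phi$ is obtained by differentiating (\ref{law}) and then using (\ref{eom}) and (\ref{inv}).

Let $\mathbb D_k\subset\mathbb F$ be the field generated over $\mathbb M$ by the $Y_{lm}$ with $1\le l+m\le k$. In these terms, (\ref{main}) says that the components of $V$ belong to $\mathbb D_{r+2}$. Finally, we write
\begin{equation}
\delta_\lambda=\lambda\cdot\frac{\partial}{\partial V}\qquad\text{at fixed } z,p_k,q_k .
\end{equation}

\subsection{The mixed derivative depends on every component of the argument}\label{s:key}

Fix a real point $(z,V)$ with $\det K_+\neq0$ and a vector $\lambda\in\mathbb R^r$. We will show that
\begin{equation}\label{key}
\delta_\lambda\Phi=0\ \text{ for all } p_1,q_1\qquad\Longrightarrow\qquad\lambda=0 .
\end{equation}

It suffices to use first derivatives with $\partial_\pm z=0$. Then $u=\partial_+\bx$ and $v=\partial_-\bx$ are arbitrary vectors in $\mathbb R^d$. Writing $\Omega=\Omega_\lambda$, we get from (\ref{inv})
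\begin{equation}\label{duv}
\delta_\lambda u=-K_+^{-1}\Omega u,\qquad \delta_\lambda v=-K_-^{-1}\Omega v .
\end{equation}
Let $f(u,v)=(F^a)$, $\varphi(u,v)=(F^i)$ and $C=(G_{ai})$. Since $\Gamma_{abc}=0$, equation (\ref{eom}) gives
\begin{equation}\label{gf}
gf+C\varphi=\Omega_uv .
\end{equation}
Differentiating (\ref{law}) gives $\partial_+\partial_-y=K_+f+L_+\varphi+\Omega_vu$. With (\ref{gf}), the components of $\Phi$ become
\begin{equation}\label{Phivert}
\partial_+\partial_-z=\varphi,\qquad \partial_+\partial_-y_a=(Nf)_a-2\hat B_{ai}\varphi^i .
\end{equation}
The condition $\delta_\lambda\Phi=0$ therefore implies
\begin{equation}\label{cond}
\delta_\lambda\varphi=0,\qquad
Ng^{-1}\big(\Omega_{\delta_\lambda u}v+\Omega_u\delta_\lambda v\big)+\Omega g^{-1}\big(\Omega_uv-C\varphi\big)=0 .
\end{equation}

Evaluate (\ref{cond}) first at $u=\lambda$, where $\delta_\lambda u=0$, and then at $v=\lambda$, where $\delta_\lambda v=0$. In terms of the matrices
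\begin{equation}
Z_\pm=Ng^{-1}\Omega K_\pm^{-1}\Omega-\Omega g^{-1}\Omega
\end{equation}
the result is
\begin{align}
\varphi(\lambda,K_-^{-1}\Omega v)&=0, & Z_-v&=-\Omega g^{-1}C\,\varphi(\lambda,v),\label{Zm}\\
\varphi(K_+^{-1}\Omega u,\lambda)&=0, & Z_+u&=\Omega g^{-1}C\,\varphi(u,\lambda),\label{Zp}
\end{align}
for all $u$ and $v$.

In the Lorentzian case of (\ref{sig}) we have $C=0$, so $Z_\pm=0$. In the definite case, (\ref{Zm}) and (\ref{Zp}) show that $Z_\pm$ vanishes on the range of $K_\pm^{-1}\Omega$. By definition it also vanishes on the kernel of $\Omega$. The dimensions of these two subspaces add up to $d$. Their intersection is zero: if $\Omega K_\pm^{-1}\Omega w=0$, then $(\Omega w)^TK_\pm^{-1}(\Omega w)=0$, and $\Omega w=0$ because the symmetric part of $K_\pm^{-1}$ is definite. So in both cases
\begin{equation}\label{matrix}
Ng^{-1}\Omega K_\pm^{-1}\Omega=\Omega g^{-1}\Omega .
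\end{equation}
Appendix A shows that the only real antisymmetric solution of these two equations is $\Omega=0$. Hence $\lambda=0$, which proves (\ref{key}).

\subsection{The argument is an algebraic function}

Equation (\ref{key}) does not yet exclude undetected directions $\lambda$ which vary with the derivatives of the string. To deal with them, consider the vector spaces over $\mathbb F$
\begin{equation}
E_k=\{\lambda\in\mathbb F^{\,r}:\ \delta_\lambda Y_{lm}=0\ \text{ for } 1\le l+m\le k\}.
\end{equation}
They form a decreasing sequence with $E_1=\mathbb F^{\,r}$. By (\ref{key}), $E_2\ne E_1$. Define
\begin{equation}\label{nabla}
\nabla_\pm\lambda=\partial_\pm\lambda-\delta_\lambda(\partial_\pm V)
=\partial_\pm\lambda+PK_\pm^{-1}\Omega_\lambda\,\partial_\pm\bx .
\end{equation}

Let $k\ge2$ and $\lambda\in E_k$. The derivations $[\partial_+,\delta_\lambda]$ and $\delta_{\nabla_+\lambda}$ agree on $\mathbb M$, on $V$ and on all $p_l$. They also agree on $q_m$ for $m\le k-1$, because $\delta_\lambda Y_{1m}=0$. So they agree on every mixed derivative of order at most $k$. The same is true with $+$ and $-$ exchanged, and we obtain
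\begin{equation}
\delta_\lambda Y_{l+1,m}=-\delta_{\nabla_+\lambda}Y_{lm},\qquad
\delta_\lambda Y_{l,m+1}=-\delta_{\nabla_-\lambda}Y_{lm}
\end{equation}
for $l,m\ge1$ and $l+m\le k$. Every mixed derivative of order $k+1$ occurs on one of the left-hand sides. Therefore
\begin{equation}\label{chain}
E_{k+1}=\{\lambda\in E_k:\ \nabla_\pm\lambda\in E_k\},\qquad k\geq2 .
\end{equation}

Suppose that $E_{k+1}=E_k\ne0$ for some $k\ge2$. Then $\nabla_\pm$ preserves $E_k$. Choose a basis $\lambda_1,\dots,\lambda_s$ of $E_k$ in reduced row echelon form. The coefficients of $\nabla_\pm\lambda_j$ in this basis are its pivot components. The pivot components of $\lambda_j$ are $0$ or $1$, so these coefficients come only from the last term of (\ref{nabla}). It follows that $\partial_\pm\lambda_j$ is a rational function, over $\mathbb M$, of $V,u_1,v_1$ and the entries of the basis vectors.

By the order rule, the basis vectors depend only on $z$ and $V$. At a generic real point, $\lambda_1$ is then a nonzero real vector with $\delta_{\lambda_1}\Phi=0$ for all $p_1,q_1$. This contradicts (\ref{key}).

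Thus the dimension of $E_k$ drops at every step until it reaches zero, and
\begin{equation}
E_{r+1}=0 .
\end{equation}
Any derivation of the field $\mathbb D_{r+1}(V)$ which vanishes on $\mathbb D_{r+1}$ has the form $\delta_\lambda$ with $\lambda\in E_{r+1}$, so it is zero. In characteristic zero, a finitely generated field extension with no nonzero derivation over the base field is algebraic \cite[Ch.~VIII, \S5]{Lang}. We conclude that $V$ is algebraic over $\mathbb D_{r+1}$.

\subsection{The argument is a rational function}

It remains to show that one more derivative removes the choice between the roots. Let $\iota$ be any embedding of $\mathbb D_{r+2}(V)$ into $\overline{\mathbb F}$ which fixes $\mathbb D_{r+2}$, and put $\tilde V=\iota(V)$. We will show that $\tilde V=V$. Note that $\tilde V$ is not assumed to be real.

Each component of $V$ is a simple root of a polynomial $Q$ over $\mathbb D_{r+1}$, and so is the corresponding component of $\tilde V$. The derivative of a simple root $w$ is $\partial_\pm w=-(\partial_\pm Q)(w)/Q'(w)$, where $\partial_\pm Q$ has its coefficients in $\mathbb D_{r+2}$. Hence $\iota(\partial_\pm V)=\partial_\pm\tilde V$. Applying $\iota$ to the first $r$ components of (\ref{inv}), we find
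\begin{equation}\label{conj}
\partial_\pm\tilde V=PK_\pm^{-1}(\tilde V)\,K_\pm(V)\,\partial_\pm\bx .
\end{equation}
By the order rule, $\tilde V$ depends only on $z$ and $V$. Let $J=\partial\tilde V/\partial V$. The coefficients of $\partial_\pm\bx$ in (\ref{conj}) give
\begin{equation}
JP=PK_\pm^{-1}(\tilde V)\,K_\pm(V).
\end{equation}
The right-hand side has rank $r$, so $J$ is invertible. Since $K_\pm(\tilde V)=K_\pm(V)+\Omega_{\tilde V-V}$, we can rewrite this as
\begin{equation}
J^{-1}P=PK_\pm^{-1}(V)\,K_\pm(\tilde V)=P+PK_\pm^{-1}(V)\,\Omega_{\tilde V-V}.
\end{equation}

The left-hand side is the same for both signs. Write $\Omega_{\tilde V-V}=P^T\Omega'P$, with $\Omega'$ an antisymmetric $r\times r$ matrix. Subtracting the two equations and using (\ref{Kdiff}) gives
\begin{equation}\label{last}
\big[PK_+^{-1}\,g\,(PK_+^{-1})^T\big]\,\Omega'=0,\qquad K_+=K_+(V).
\end{equation}
At a real point, the matrix in brackets is the restriction of $g$ to an $r$-dimensional subspace. As $g$ is definite or Lorentzian, this matrix has rank at least $r-1$. The same bound then holds over $\overline{\mathbb F}$. By (\ref{last}), $\Omega'$ has rank at most one, and being antisymmetric it vanishes. So $\tilde V=V$.

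A finite extension in characteristic zero with only one embedding is trivial. The components of $V$ therefore belong to $\mathbb D_{r+2}$, and (\ref{main}) is proved.

Some condition on the signature is necessary. Take $d=6$, with no other coordinates, the metric $2(dx^1dx^4+dx^2dx^5+dx^3dx^6)$, $\hat B=0$, and $B_{123}$ as the only independent component of the flux. Then $f$ lies in the kernel of the flux, and (\ref{Phivert}) gives $\Phi=0$. In this case $V$ cannot be recovered.

\section{Equations of motion of the T-dual theory}

In this section we use (\ref{main}) to write the dual theory in terms of $Y$ alone.

Let ${\cal R}={\cal P}/\Delta$, where ${\cal P}$ and $\Delta$ are polynomials in the $Y_{lm}$ with coefficients analytic in $z$, and $\Delta\ne0$ in $\mathbb F$. The identity $\Delta\cdot V={\cal P}$ holds on every solution. We call a world-sheet point regular if $\Delta\neq0$ and $\det K_+\neq0$ there. Both quantities are nonzero analytic functions of finitely many free data. So the Cauchy data for which a given point is regular form an open and dense set.

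At regular points, (\ref{inv}) and (\ref{Phi}) become
\begin{align}
\partial_\pm{\cal R}&=PK_\pm^{-1}(z,{\cal R})\,\big(\partial_\pm y-L_\pm\partial_\pm z\big),\label{dual1}\\
\partial_+\partial_-Y&=\Phi(z,{\cal R},\partial_+Y,\partial_-Y).\label{dual2}
\end{align}
This is a closed system of differential equations for $Y$, of order at most $r+3$. For $r=0$ only the second order equation (\ref{dual2}) remains.

\subsection{Recovering the initial theory}

Conversely, let $Y$ solve (\ref{dual1}) and (\ref{dual2}) on a simply connected region where $\Delta$ and $\det K_+(z,{\cal R})$ are nonzero. Set $V={\cal R}$, $u^i=\partial_+x^i$ and $v^i=\partial_-x^i$, and define $u^a$ and $v^a$ by the right-hand sides of (\ref{inv}).

By (\ref{dual1}), the derivatives $\partial_+V$ and $\partial_-V$ are the corresponding components of $u$ and $v$. Now differentiate $\partial_+y_a=K_{+a\mu}u^\mu$ and $\partial_-y_a=K_{-a\mu}v^\mu$. Using the definition of $\Phi$ and the identity (\ref{cons}), we get
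\begin{equation}
\partial_+\partial_-y_a-\Phi_a=K_{+a\mu}(\partial_-u^\mu-F^\mu)=K_{-a\mu}(\partial_+v^\mu-F^\mu).
\end{equation}
The $z$-components of (\ref{dual2}) say that $\partial_-u^i=\partial_+v^i=F^i$. Its $y$-components then give $\partial_-u^a=\partial_+v^a=F^a$.

Hence $u^a=\partial_+x^a$ and $v^a=\partial_-x^a$ for some functions $x^a$, and the integration constants can be chosen so that $P\bx={\cal R}$. The resulting $x^\mu$ solves (\ref{eom}) and has $Y$ as its T-dual. This proves the second statement of the introduction.

\subsection{Zero modes and winding}

Ordinary T-duality forgets the position of the string in all the dualized directions. With flux, part of this information is kept. Suppose that two solutions have the same dual $Y$, and that one of them has a regular point. They have the same $V$ at that point. By the uniqueness of solutions of (\ref{inv}), they have the same $V$ on any connected region containing it where $K_\pm$ is invertible. For definite $g$ this is the whole world-sheet. The two solutions therefore differ by a constant vector in the kernel of the flux, and only $d-r$ zero modes are lost.

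The derivation was local on the world-sheet, so it applies in every winding sector. For example, take the complete T-dual of (\ref{wcb}) and a string with $x(\sigma+2\pi)=x(\sigma)+\lambda$. Integrating (\ref{law}) gives, at regular points,
\begin{equation}
y(\sigma+2\pi)=y(\sigma)+\Omega_\lambda{\cal R}(\sigma)+{\rm const}.
\end{equation}
So the closed string boundary condition is also a local expression in the dual coordinates.

\section{Poisson brackets of the T-dual coordinates}

We now determine when the dual theory also has a local canonical structure. We allow any redefinition
\begin{equation}
\hat y_a=y_a+\psi_a,
\end{equation}
where $\psi_a$ is a smooth function of $x$, $\dot x$ and finitely many of their $\sigma$-derivatives. This includes (\ref{shift}). Higher time derivatives are included through the equations of motion.

Since $y_a$ is defined up to a constant, the observables are the integrals $\int d\sigma\,\rho\,\hat y_a$ with $\int d\sigma\,\rho=0$. We call the brackets local if two such observables commute whenever their weights $\rho$ have disjoint supports. This must hold if the $\hat y_a$ are fields of a sigma model, or of a non-degenerate action with higher derivatives, and T-duality preserves their brackets. Doubled chiral actions, whose brackets are non-local, are not of this kind.

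\subsection{The current algebra}

The canonical momenta are $\pi_\mu=\kappa(G_{\mu\nu}\dot x^\nu-2B_{\mu\nu}x'^\nu)$. In the gauge (\ref{gauge}), the law (\ref{law}) gives
\begin{equation}
y_a'=\frac1\kappa\pi_a-\frac13B_{abc}\,x'^bx^c .
\end{equation}
Put $j[\alpha]=\int d\sigma\,\alpha^ay_a'$, with $\alpha$ supported in an interval of the string. The canonical brackets yield
\begin{equation}\label{alg}
\{j[\alpha],j[\beta]\}
=-\frac1{3\kappa}\int d\sigma\,B_{abc}\big[(\alpha^a\beta^b)'x^c-2\alpha^a\beta^bx'^c\big]
=\frac1\kappa\int d\sigma\,B_{abc}\,\alpha^a\beta^bx'^c .
\end{equation}
This is the known twisted current algebra \cite{AS,DNS2}, and no expansion was used to obtain it.

On an interval where $\alpha$ is constant one finds $\{x^a,j[\alpha]\}=\alpha^a/\kappa$ and $\{\pi_c,j[\alpha]\}=\frac23B_{abc}\alpha^ax'^b$, while $x^i$ and $\pi_i$ commute with $j[\alpha]$. This is a shift of $\bx$ at fixed $\dot x$. For a local function $\psi$ on that interval we thus have
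\begin{equation}\label{D}
\{\psi,j[\alpha]\}=\frac1\kappa\,\alpha^aD_a\psi,
\end{equation}
where $D_a=\partial/\partial x^a$ at fixed derivatives of $x$. The operators $D_a$ commute with each other.

\subsection{A bracket which no redefinition can remove}

Take six disjoint closed intervals $I_1<\dots<I_6$ inside an interval of the string. For $k=1,2,3$, let $\chi_k$ be a smooth function which rises from $0$ to $1$ inside $I_k$, falls back to $0$ inside $I_{k+3}$, and is locally constant elsewhere. Define
\begin{equation}
O^{(k)}_a=\int d\sigma\,\chi_k\,\hat y_a'=-\int d\sigma\,\chi_k'\,\hat y_a .
\end{equation}
The three weights $\chi'_k$ have disjoint supports. If the brackets are local, observables with different $k$ commute.

We compute the bracket of $O^{(2)}$ and $O^{(3)}$ from (\ref{alg}) and (\ref{D}). The term with two $\psi$'s vanishes because the supports are disjoint. We have $\chi_2=1$ on $I_3$ and $\chi_2=0$ on $I_6$, while $\chi_3=0$ on $I_2$ and $\chi_3=1$ on $I_5$. After integrating (\ref{alg}) by parts, the result is
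\begin{equation}
\kappa\{O^{(2)}_b,O^{(3)}_c\}
=\int_{I_3}d\sigma\,\chi_3'\big(D_b\psi_c-B_{bce}x^e\big)
-\int_{I_5}d\sigma\,\chi_2'\big(D_c\psi_b+B_{bce}x^e\big).
\end{equation}
Next, $\chi_1=1$ on $I_3$ and $\chi_1=0$ on $I_5$. A second use of (\ref{D}) gives
\begin{equation}
\kappa^2\{\{O^{(2)}_b,O^{(3)}_c\},O^{(1)}_a\}=\int_{I_3}d\sigma\,\chi_3'\,D_aD_b\psi_c-B_{abc}.
\end{equation}
The first term is symmetric in $a$ and $b$. Therefore
\begin{equation}\label{triple}
\{\{O^{(2)}_b,O^{(3)}_c\},O^{(1)}_a\}-\{\{O^{(2)}_a,O^{(3)}_c\},O^{(1)}_b\}=-\frac{2}{\kappa^2}B_{abc}
\end{equation}
for every choice of $\psi_a$. Local brackets thus require $B_{abc}=0$.

Conversely, if $B_{abc}=0$, the background (\ref{gauge}) is independent of $\bx$, and $y_a'=\pi_a/\kappa$ has vanishing brackets. The law (\ref{law}) is then the ordinary Buscher transformation, and the dual is a local sigma model \cite{B,Hull}. This proves the third statement of the introduction.

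\section{Comparison with earlier results}

\subsection{The three-torus with $H$ flux}

Let $G_{\mu\nu}=\delta_{\mu\nu}$, $b_{\mu\nu}=0$ and $B_{\mu\nu\rho}=h\,\varepsilon_{\mu\nu\rho}$ with $h\neq0$. For $d=1$ and $d=2$ we have $r=0$, and the duals are the twisted torus and the $Q$-flux background. For $d=3$ we have $r=3$. This is the $R$-flux background, for which a non-local inverse was expected in \cite{DP}. We now compute the inverse.

Introduce the three-vectors
\begin{equation}
X=hx,\quad u=\partial_+X,\quad v=\partial_-X,\quad p=h\,\partial_+y,\quad q=h\,\partial_-y,\quad s=h\,\partial_+\partial_-y .
\end{equation}
Equations (\ref{eom}) and (\ref{law}) read
\begin{equation}
\partial_+\partial_-X=u\times v,\qquad p=u+X\times u,\qquad q=-v+X\times v .
\end{equation}
With $\alpha=X\cdot p=X\cdot u$ and $\beta=X\cdot q=-X\cdot v$, they imply
\begin{gather}
s=X\times(u\times v)=-\beta u-\alpha v,\label{s}\\
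(1+X^2)\,u=p-X\times p+\alpha X,\qquad (1+X^2)\,v=-q-X\times q-\beta X .\label{uv}
\end{gather}
Substituting (\ref{uv}) into (\ref{s}) gives an algebraic equation for $X$,
\begin{equation}\label{alg3}
(1+X^2)\,s=X\times(\beta p+\alpha q-p\times q).
\end{equation}
Its scalar products with $X$ and with $X\times s$ reduce to two linear equations,
\begin{equation}\label{lin}
X\cdot s=0,\qquad X\cdot w=(p\times q)\cdot s,\qquad w=(p\cdot s)\,q+(q\cdot s)\,p .
\end{equation}
Thus $X$ lies on the line
\begin{equation}\label{line}
X=\frac{(p\times q)\cdot s}{e^2}\;e\times s+t\,e,\qquad e=s\times w .
\end{equation}
The scalar product of (\ref{alg3}) with $s$ is a quadratic equation,
\begin{equation}
Q_1=(1+X^2)\,s^2-s\cdot\big[X\times(\beta p+\alpha q-p\times q)\big]=0 .
\end{equation}

A second quadratic equation comes from third derivatives. Differentiating $X\cdot s=0$ gives $X\cdot\partial_+s=-u\cdot s$ and $X\cdot\partial_-s=-v\cdot s$. From (\ref{uv}) and (\ref{lin}) one finds $(\beta u-\alpha v)\cdot s=(p\times q)\cdot s$. Hence
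\begin{equation}
Q_2=(X\cdot q)(X\cdot\partial_+s)-(X\cdot p)(X\cdot\partial_-s)+(p\times q)\cdot s=0 .
\end{equation}
On the line (\ref{line}), write $Q_j=a_jt^2+b_jt+c_j$. Eliminating $t^2$ gives
\begin{equation}\label{t}
t=\frac{a_1c_2-a_2c_1}{a_2b_1-a_1b_2}.
\end{equation}

To check that the denominators do not vanish identically, take $X=(0,0,1)$, $u=(1,0,1)$, $v=(1,0,2)$ and $\partial_+u=\partial_-v=0$ at one point. Then
\begin{equation}
p=(1,1,1),\quad q=(-1,1,-2),\quad s=(1,0,0),\quad \partial_+s=(1,1,-1),\quad\partial_-s=(2,-2,-1).
\end{equation}
The line is $X=(0,3t,1)$, on which $Q_1=18t^2+24t$ and $Q_2=27t^2$. The second derivatives leave two possible positions, and the third derivatives select $t=0$.

Equations (\ref{line}) and (\ref{t}) thus give $x=X/h$ as a rational function of the derivatives of $y$ up to third order. They also show that the general bound $r+2$ need not be sharp.

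\subsection{The expansion in the flux}

In the background (\ref{wcb}), both $F$ and the derivatives of $K_{\pm a\mu}$ are of first order in $B_{\mu\nu\rho}$, and so is $\Phi$. The argument $V$ enters $\Phi$ only through $\Omega_V$, which costs another power of the flux. To first order, (\ref{Phi}) therefore contains no information on $V$. For the three-torus it reads simply $\partial_+\partial_-y=0$. At that order $V$ can only be found by integration, as in \cite{DS,DNS,I}.

Extracting $V$ from the second order terms requires division by the flux. So it is not achieved by the iterative solution of the transformation laws used in \cite{DS2}. The integral expressions of these papers remain valid to the order at which they were derived. Equation (\ref{main}) shows that, on regular solutions at finite flux, the exact integral of (\ref{inv}) for $V$ can be evaluated at its end points.

The non-locality of the theories with $r=0$ found in \cite{DNS} has a different origin. It is caused by the gauge (\ref{wcb}) and is removed by (\ref{shift}), in agreement with \cite{Hull,BHM}. This applies to all theories with $d\le2$, even when the Kalb-Ramond field depends on every coordinate.

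\subsection{Non-associativity}

A three-bracket of the dual coordinates proportional to the flux was found in \cite{BDLPR,DNS,NO}. Related canonical treatments are \cite{Blair,BL}, and the dependence of the brackets on the choice of the Kalb-Ramond field is discussed in \cite{Blair}. The observables in (\ref{triple}) are ordinary functions on the initial phase space, so they satisfy the Jacobi identity. The flux appears instead in a nested bracket which is exact and independent of all local redefinitions. In this way the condition $B_{abc}=0$, known as the condition for gauging \cite{Hull,P}, is seen to be necessary for local dual brackets however the dual theory is constructed.

\section{Conclusion}

We have studied the classical T-duality diagram without expanding in the flux, for the backgrounds of Sect.~2. For each choice of dualized directions, the initial and the dual theory are connected by
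\[
x^\mu\quad
\underset{\textstyle V={\cal R}(z;\,\partial Y,\dots,\partial^{\,r+2}Y)}
{\overset{\textstyle \partial_\pm y_a=K_{\pm a\mu}\,\partial_\pm x^\mu}{\rightleftarrows}}
\quad Y=(x^i,y_a).
\]
On regular solutions the lower relation replaces the line integral of the generalized Buscher procedure. The derivatives of all the initial coordinates then follow algebraically from (\ref{inv}).

The character of each dual theory is decided by the rank $r$ of the flux along the dualized directions:
\begin{center}
\begin{tabular}{l|c|c}
 & $r=0$ & $r>0$\\ \hline
equations of motion & local, second order & local, order at most $r+3$\\
zero modes of $x$ lost & $d$ & $d-r$\\
local Poisson brackets & yes & no, for any local redefinition
\end{tabular}
\end{center}
Thus, at regular points, the non-locality of an $R$-flux theory can be removed from its equations of motion but not from its Poisson brackets. The behaviour at points where $\Delta=0$, and the quantum meaning of ${\cal R}$, have not been addressed here.

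\appendix
\section{The matrix equation}

We show that (\ref{matrix}) implies $\Omega=0$ when $g$ is definite or Lorentzian.

Raise the first index of $N$ and $\Omega$ with $g$, so that they become skew operators for the scalar product $\langle\cdot,\cdot\rangle$ defined by $g$. Put $M_\pm=(N\pm1)^{-1}$. The adjoint of $M_+$ is $M_+^\dagger=-M_-$, and $M_+-M_-=2M_+^\dagger M_+$. Equation (\ref{matrix}) becomes
\begin{equation}\label{A1}
N\Omega M_\pm\Omega=\Omega^2 .
\end{equation}
Let $U$ be the range of $\Omega$. Its dimension is even, and $\ker\Omega=U^\perp$. Define
\begin{equation}
\Sigma=\Omega(M_+-M_-)\Omega .
\end{equation}
The difference of the two equations (\ref{A1}) is $N\Sigma=0$. We also have
\[
\langle w,\Sigma w'\rangle=-2\langle M_+\Omega w,M_+\Omega w'\rangle ,
\]
so the rank of $\Sigma$ is the rank of $g$ restricted to $M_+U$. A null subspace of $g$ has dimension at most one. Hence
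\begin{equation}\label{A2}
\operatorname{rank}\Sigma\ge\dim U-1 .
\end{equation}

Let $w$ lie in the range of $\Sigma$. Then $w=\Omega w'$ for some $w'$. Also $Nw=0$, so $M_\pm w=\pm w$. This gives $\Sigma w'=2\Omega w$, and (\ref{A1}) yields
\begin{equation}
\Omega w=\Omega^2w'=N\Omega M_+w=N\Omega w=\tfrac12N\Sigma w'=0 .
\end{equation}
The range of $\Sigma$ is therefore contained in the null subspace $U\cap U^\perp$. If $g$ is definite, it follows that $\Sigma=0$. Then (\ref{A2}) gives $U=0$, because $\dim U$ is even.

If $g$ is Lorentzian and $\Omega\ne0$, the only possibility left is $\dim U=2$, with the range of $\Sigma$ spanned by a vector $n\in U\cap U^\perp$ satisfying $Nn=0$. We can then write
\begin{equation}
\Omega w=n\,\langle m,w\rangle-m\,\langle n,w\rangle
\end{equation}
for some $m\in U$. For $w\in U$ we have
\[
\langle n,M_+w\rangle=-\langle M_-n,w\rangle=\langle n,w\rangle=0 .
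\]
So $\Omega M_+w$ is a multiple of $n$ and is annihilated by $N$. By (\ref{A1}), $\Omega^2=0$. This makes $U$ a two-dimensional null subspace, which is impossible. Thus $\Omega=0$ in both cases.

\end{document}
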